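\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}

\usepackage{hyperref}
\begin{document}

\title[Homeomorphism groups of cubes]{Not Every Topological Group Embeds in the Homeomorphism Group of a Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Uspenskij proved that every second countable group embeds in the homeomorphism group of the Hilbert cube. It has been open whether every topological group embeds in the homeomorphism group of some Tychonoff cube. We show that the additive group of a nonseparable Hilbert space does not. The obstruction is the countable chain condition: if a Banach space embeds, merely as a topological group, in the homeomorphism group of a compact space $K$, then its weakly compact subsets have density at most the cellularity of $K$. By the same method, the unitary group of a nonseparable Hilbert space, even with the norm topology, has no nontrivial continuous action on a c.c.c.\ compact space. We also prove that a nonseparable Banach space which embeds in the homeomorphism group of a cube contains $\ell_1$, and we determine which spaces $L_p(\mu)$ embed.
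\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}

\begin{convention}
All spaces and groups are Hausdorff, and $I=[0,1]$. The letter $K$ denotes a nonempty compact space, and $\Homeo(K)$ is its group of homeomorphisms with the compact-open topology. Banach spaces are taken over $\bbR$ and are viewed as topological groups under addition. When we discuss unitary groups, the scalars are complex. To say that one topological group \emph{embeds} in another means that it is topologically isomorphic to a subgroup.
\end{convention}

We study the following class of groups.

\begin{definition}
A topological group is \emph{cubical} if it embeds in $\Homeo(I^\tau)$ for some cardinal $\tau$. No bound is placed on $\tau$.
\end{definition}

By a theorem of Teleman \cite{Teleman}, every topological group embeds in $\Homeo(K)$ for some $K$. In \cite{Usp86}, Uspenskij showed that for second countable groups one can always take $K=I^\omega$; see \cite{Pestov} for an account of both results. His proof rests on Keller's theorem on compact convex sets, which requires metrizability. The problem of whether \emph{every} topological group is cubical is stated as open by Uspenskij in \cite{Usp21}, where it comes up in the study of sequentially continuous homomorphisms. The zero-dimensional analogue has a positive answer: Megrelishvili and Scarr \cite{MegScarr} proved that every non-archimedean group embeds in the homeomorphism group of a Cantor cube.

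The closest negative results we know of concern other candidates for a universal group. Mbombo and Pestov \cite{MbomboPestov} showed that the isometry group of the Urysohn--Kat\v{e}tov space of uncountable density $\tau$ is not universal for groups of weight $\tau$, and Doucha \cite{Doucha} proved similar results for other uncountable homogeneous structures. There the omitted subgroups are Polish, which is impossible for $\Homeo(I^\tau)$.

We solve the problem in the negative: the Hilbert space $\ell_2(\omega_1)$ is not cubical (Theorem~\ref{Main}). This group is abelian, completely metrizable, and of the least possible weight. In particular, $\Homeo(I^\tau)$ is not a universal group of weight $\tau$ for any uncountable $\tau$. The only property of cubes needed for this is the countable chain condition.

In \S\ref{Background} we collect standard facts and list some classes of cubical groups.

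In \S\ref{Splicing} we define \emph{diffuse} families of one-parameter subgroups (Definition~\ref{DefDiffuse}). Roughly, a family is diffuse if running many of its members in succession, each for a short time, has almost no effect. We show that when a diffuse family acts on a c.c.c.\ compact space, each continuous function is fixed by all but countably many of its time-one maps (Theorem~\ref{SplicingThm}).

In \S\ref{Families} we give two sources of diffuse families: weakly null families in Banach spaces, and rotations in mutually orthogonal directions in unitary groups.

In \S\ref{Relations} we use the finer structure of cubes to show that every nonseparable cubical Banach space contains $\ell_1$ (Theorem~\ref{EllOne}). For linear subspaces of $C(I^\tau)$ this is a consequence of a theorem of Hagler \cite{Hagler}.

In \S\ref{Conclusion} we deduce the main results. If a Banach space embeds in $\Homeo(K)$, then its weakly compact subsets have density at most the cellularity of $K$ (Theorem~\ref{WeaklyCompact}). This extends Rosenthal's theorem \cite{Rosenthal} on weakly compact subsets of $C(K)$ to arbitrary, nonlinear, actions. The unitary group of a Hilbert space $\cH$ acts trivially on every compact space of cellularity less than $\dim\cH$ (Theorem~\ref{Unitary}). We finish by deciding which spaces $L_p(\mu)$ are cubical (Corollary~\ref{Lebesgue}).

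The \emph{cellularity} $c(K)$ is the least infinite cardinal bounding the size of every disjoint family of open subsets of $K$, and $K$ is \emph{c.c.c.}\ if $c(K)=\aleph_0$. An \emph{action} of $G$ on $K$ is always jointly continuous, so it is the same thing as a continuous homomorphism from $G$ to $\Homeo(K)$. Given an action and a continuous $f:K\to\bbR^m$, put
\[
|g|_f=\sup_{k\in K}\|f(g\cdot k)-f(k)\|,\qquad \Stab(f)=\{g\in G:|g|_f=0\}.
\]
Then $\Stab(f)$ is a closed subgroup of $G$, and each set $\{g:|g|_f<1\}$ is a neighborhood of the identity. The action is an embedding of $G$ in $\Homeo(K)$ exactly when these sets, as $m$ and $f$ vary, form a base at the identity.

\section{Background}\label{Background}

A family $(x_\alpha:\alpha\in\Gamma)$ in a Banach space $X$ is \emph{weakly null} if it is bounded and $(x^*(x_\alpha):\alpha\in\Gamma)\in c_0(\Gamma)$ for every $x^*\in X^*$. The space $X$ is \emph{weakly compactly generated} if it is the closed linear span of a weakly compact set. Reflexive spaces, the spaces $c_0(\Gamma)$, and the spaces $L_1(\mu)$ with $\mu$ finite are examples. We need the following theorem of Amir and Lindenstrauss \cite{AL}, often stated as the existence of a weak$^*$-to-weak continuous bounded linear injection of $X^*$ into some $c_0(\Gamma)$.

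\begin{theorem}\label{AmirLind}
Every weakly compactly generated Banach space is the closed linear span of a weakly null family.
\end{theorem}

Cellularity will enter only through the next lemma, which is folklore.

\begin{lemma}\label{Tail}
Suppose $c(K)\le\kappa$ and $(U_\alpha:\alpha<\kappa^+)$ are open subsets of $K$. Then there is $\beta<\kappa^+$ such that for all $\alpha\ge\beta$, every nonempty open subset of $U_\alpha$ meets $U_\gamma$ for unboundedly many $\gamma<\kappa^+$.
\end{lemma}

\begin{proof}
Let $W_\beta=\bigcup_{\alpha\ge\beta}U_\alpha$. The closures $\overline{W_\beta}$ decrease with $\beta$, and it is enough to show that they are eventually constant. If not, choose an increasing sequence $(\beta_i:i<\kappa^+)$ with $\overline{W_{\beta_{i+1}}}\ne\overline{W_{\beta_i}}$ for all $i$. The sets $W_{\beta_i}\setminus\overline{W_{\beta_{i+1}}}$ are nonempty, open and pairwise disjoint, contradicting $c(K)\le\kappa$.
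\end{proof}

The following class of spaces is due to \v{S}\v{c}epin, who defines it in the language of inverse systems; see \cite{Scepin}.

\begin{definition}\label{DefOG}
For countable $D\subseteq C(K)$, let $\pi_D:K\to\bbR^D$ be the evaluation map. The space $K$ is \emph{openly generated} if there is a closed unbounded family of countable sets $D\subseteq C(K)$ for which $\pi_D$ is an open map onto its image.
\end{definition}

\begin{example}\label{Cubes}
Every cube $I^\tau$ is c.c.c.\ and openly generated.
\end{example}

\begin{proof}
The product Lebesgue measure is positive on nonempty basic open sets, so $I^\tau$ is c.c.c. Every continuous function on $I^\tau$ depends on countably many coordinates. Consider the countable sets $D$ such that each member of $D$ depends only on coordinates whose coordinate functions lie in $D$. These form a closed unbounded family. For such $D$, the map $\pi_D$ is, up to a homeomorphism of its image, the projection onto a subproduct.
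\end{proof}

The next theorem records the basic supply of cubical groups. We claim no novelty for it.

\begin{theorem}\label{Old}
\leavevmode
\begin{enumerate}
\item[(A)] Second countable groups are cubical. (This is \cite{Usp86}.)
\item[(B)] Subgroups and products of cubical groups are cubical. Hence so are all $\omega$-narrow groups.
\item[(C)] Non-archimedean groups are cubical. (Compare \cite{MegScarr}.)
\item[(D)] $C(K)$ embeds in $\Homeo(K\times I)$. Hence $C(I^\tau)$ is cubical.
\item[(E)] Every $\ell_1$-sum of separable Banach spaces is linearly isometric to a subspace of some $C(I^\tau)$, and hence is cubical.
\end{enumerate}
\end{theorem}

\begin{proof}
(B): The coordinatewise action embeds $\prod_i\Homeo(K_i)$ in $\Homeo(\prod_iK_i)$. By Guran's theorem \cite{Guran}, the $\omega$-narrow groups are the subgroups of products of second countable groups.

(C): Such a group embeds in the symmetric group of some cardinal $\tau$, with the topology of pointwise convergence. That group embeds in $\Homeo(I^\tau)$ by permuting coordinates.

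(D): Identify $I$ with $[-\infty,\infty]$ and let $h\cdot(k,r)=(k,r+h(k))$. This is an action. For $f(k,r)=\arctan r$ we have $|h|_f\ge\arctan\|h\|$, so it is an embedding.

(E): Let the summands be $X_\gamma$, for $\gamma<\tau$. The dual ball of $X_\gamma$ is weak$^*$ compact, metrizable and convex. Map the Cantor set continuously onto it and extend affinely across the gaps, obtaining a continuous surjection $q_\gamma$ defined on $I$. Send $(x_\gamma:\gamma<\tau)$ to the function $k\mapsto\sum_\gamma q_\gamma(k_\gamma)(x_\gamma)$. This is a linear isometry into $C(I^\tau)$.
\end{proof}

\section{Splicing Flows}\label{Splicing}

A \emph{flow} in a group $G$ will mean a homomorphism $g:\bbQ\to G$. Suppose uncountably many flows on a c.c.c.\ space each carry some point from one fixed region to another in unit time. Their trajectories must cross so often that we can make the same journey while changing flows as often as we like. We describe the changes by a game.

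\begin{definition}\label{DefDiffuse}
1) Let $\Gamma$ be an infinite set. The \emph{splicing game} on $\Gamma$ has two players. In round $i$, Player~I chooses a rational $t_i>0$ with $t_0+\dots+t_i\le1$, and then Player~II chooses $\alpha_i\in\Gamma\setminus\{\alpha_j:j<i\}$. The play ends after the round in which the sum of the $t_i$ reaches $1$. A strategy for Player~I is \emph{terminating} if every play which follows it ends after finitely many rounds.

2) A family $(g_\alpha:\alpha\in\Gamma)$ of flows in a topological group $G$ is \emph{diffuse} if for every neighborhood $V$ of the identity, Player~I has a terminating strategy such that every finished play $(t_i,\alpha_i:i<n)$ which follows it satisfies
\[
g_{\alpha_{n-1}}(t_{n-1})\cdots g_{\alpha_1}(t_1)\,g_{\alpha_0}(t_0)\in V.
\]
\end{definition}

\begin{example}\label{Hilbert}
Let $(e_\alpha:\alpha\in\Gamma)$ be an infinite orthonormal family in a Hilbert space. Then the flows $t\mapsto te_\alpha$ form a diffuse family.
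\end{example}

\begin{proof}
If Player~I always plays $1/n$, then the resulting vector has norm $n^{-1/2}$.
\end{proof}

\begin{theorem}\label{SplicingThm}
Suppose $G$ acts on $K$, and $(g_\alpha:\alpha\in\Gamma)$ is a diffuse family of flows in $G$. Let $f:K\to\bbR^m$ be continuous. Then $g_\alpha(1)\in\Stab(f)$ for all but at most $c(K)$ many $\alpha$.
\end{theorem}

\begin{proof}
Treating the coordinates of $f$ separately, we may assume $m=1$. Let $\kappa=c(K)$, and assume that the conclusion fails. By the pigeonhole principle, after possibly replacing $f$ by $-f$, there are rationals $a<b$ such that the open set
\[
U_\alpha=\{k\in K: f(k)<a\text{ and }f(g_\alpha(1)\cdot k)>b\}
\]
is nonempty for $\kappa^+$ many $\alpha$. Identify these indices with the ordinals below $\kappa^+$. For rational $s\in[0,1]$, write $U_\alpha^s=g_\alpha(s)\cdot U_\alpha$. There are only countably many $s$, so a single $\beta<\kappa^+$ satisfies the conclusion of Lemma~\ref{Tail} for all of the sequences $(U^s_\alpha:\alpha<\kappa^+)$.

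Let Player~I follow a strategy witnessing diffuseness for $V=\{g:|g|_f<b-a\}$. We describe the replies of Player~II. Write
\[
s_i=\sum_{j<i}t_j,\qquad h_i=g_{\alpha_{i-1}}(t_{i-1})\cdots g_{\alpha_0}(t_0),
\]
so that $s_0=0$ and $h_0$ is the identity. Along with the $\alpha_i$, Player~II chooses nonempty open sets $O_i$ such that:
\begin{itemize}
\item[(i)] $O_i\subseteq h_i\cdot\{k:f(k)<a\}$;
\item[(ii)] $O_i\subseteq U_\alpha^{s_i}$ for some $\alpha\ge\beta$.
\end{itemize}
Start with $O_0=U_\beta$. Suppose $O_i$ and $t_i$ are given. By (ii) and the choice of $\beta$, there is $\alpha_i\ge\beta$, different from all earlier $\alpha_j$, such that $O_i$ meets $U_{\alpha_i}^{s_i}$. Put
\[
O_{i+1}=g_{\alpha_i}(t_i)\cdot\bigl(O_i\cap U_{\alpha_i}^{s_i}\bigr).
\]
Then (i) persists, and $O_{i+1}\subseteq U_{\alpha_i}^{s_i+t_i}$, which is (ii).

The play ends with $s_n=1$ and $h_n\in V$ for some $n$. By (ii), $f>b$ on $O_n$. So by (i) there is a point $k$ with $f(k)<a$ and $f(h_n\cdot k)>b$. This contradicts $h_n\in V$.
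\end{proof}

Example~\ref{Hilbert} and Theorem~\ref{SplicingThm} already suffice to show that $\ell_2(\omega_1)$ is not cubical. A reader who wants only this can turn to Theorem~\ref{Main}(A).

\section{Diffuse Families}\label{Families}

For a general weakly null family, equal coefficients need not work, and Player~I has to react to the moves of Player~II. We use a game version of Pt\'ak's combinatorial lemma \cite{Ptak}. Its proof is by repeated averaging, in the spirit of \cite{AMT}. Given a finished play $(t_i,\alpha_i:i<n)$, the \emph{mass} of a set $F\subseteq\Gamma$ is $\sum\{t_i:\alpha_i\in F\}$.

\begin{lemma}\label{PtakGame}
Let $\Gamma$ be infinite, and let $\cF$ be a nonempty family of finite subsets of $\Gamma$ which is closed under subsets and has no infinite strictly increasing chain. Then for each $\varepsilon>0$, Player~I has a terminating strategy ensuring that every $F\in\cF$ has mass at most $\varepsilon$.
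\end{lemma}

\begin{proof}
The hypothesis allows us to define an ordinal rank on $\cF$ by
\[
\rk(E)=\sup\{\rk(F)+1:E\subsetneq F\in\cF\}.
\]
We prove the following by induction on the ordinal $\xi$. The lemma is the case $\cE=\{\emptyset\}$.
\begin{itemize}
\item[$(*)_\xi$] Let $\varepsilon>0$, and let $\cE$ be a finite set of members of $\cF$, each of rank less than $\xi$. Then Player~I has a terminating strategy ensuring that $F\setminus E$ has mass at most $\varepsilon$ whenever $E\in\cE$ and $E\subseteq F\in\cF$.
\end{itemize}
If $\cE$ is empty, Player~I plays $t_0=1$. Otherwise let $\zeta<\xi$ be the largest rank of a member of $\cE$, and fix an integer $N\ge2/\varepsilon$. Player~I divides the play into $N$ consecutive blocks, each of total mass $1/N$. At the start of block $j$, let $S_j$ be the finite set of indices played so far, and let
\[
\cE_j=\cF\cap\bigl\{E\cup\{\alpha\}:E\in\cE,\ \alpha\in S_j\setminus E\bigr\}.
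\]
This set is finite and its members have rank less than $\zeta$. During block $j$, Player~I follows the strategy that $(*)_\zeta$ gives for $\cE_j$ and $\varepsilon/2$, with all moves multiplied by $1/N$. The resulting strategy is terminating.

Suppose $E\in\cE$ and $E\subseteq F\in\cF$. We may assume that some element of $F\setminus E$ is played. Let $\alpha$ be the first one, played in block $j$. The blocks before $j$ contribute nothing to the mass of $F\setminus E$, and block $j$ contributes at most $1/N$. For $j'>j$ we have $E\cup\{\alpha\}\in\cE_{j'}$, and $\alpha$ is not played again, so block $j'$ contributes at most $\varepsilon/(2N)$. The total is at most $1/N+\varepsilon/2\le\varepsilon$.
\end{proof}

\begin{lemma}\label{WeaklyNull}
Let $(x_\alpha:\alpha\in\Gamma)$ be a weakly null family in a Banach space $X$, with $\Gamma$ infinite. Then the flows $t\mapsto tx_\alpha$ form a diffuse family.
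\end{lemma}

\begin{proof}
Let $B=\sup_\alpha\|x_\alpha\|$ and fix $\varepsilon>0$. Let $\cF$ consist of the finite $F\subseteq\Gamma$ for which some $x^*$ in the dual unit ball satisfies $x^*(x_\alpha)\ge\varepsilon$ for all $\alpha\in F$. If $\cF$ had an infinite strictly increasing chain, then weak$^*$ compactness would give one $x^*$ with $x^*(x_\alpha)\ge\varepsilon$ for infinitely many $\alpha$, which is impossible. So Player~I can follow the strategy from Lemma~\ref{PtakGame}.

Consider a finished play, and let $\|x^*\|\le1$. The set $\{\alpha_i:x^*(x_{\alpha_i})\ge\varepsilon\}$ belongs to $\cF$, so it has mass at most $\varepsilon$. Thus $x^*(\sum_it_ix_{\alpha_i})\le B\varepsilon+\varepsilon$. Since $x^*$ was arbitrary, $\|\sum_it_ix_{\alpha_i}\|\le(B+1)\varepsilon$.
\end{proof}

We turn to unitary groups. For a unital $C^*$-algebra $A$, let $U_0(A)$ be the identity component of the unitary group of $A$, with the norm topology.

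\begin{definition}
Let $p\in A$ be a nonzero projection. A \emph{fan at $p$} is an infinite family $(v_\alpha:\alpha\in\Gamma)$ in $A$ such that $v_\alpha^*v_\alpha=p$ for all $\alpha$, and such that the projections $p_\alpha=v_\alpha v_\alpha^*$ are orthogonal to each other and to $p$. Its \emph{rotations} are the flows in $U_0(A)$ given by
\[
r_\alpha(t)=\exp\bigl(\tfrac{\pi t}{2}(v_\alpha-v_\alpha^*)\bigr).
\]
\end{definition}

The computation in the next lemma is the one behind the quantum Zeno effect \cite{Zeno}.

\begin{lemma}\label{Rotations}
The rotations of a fan form a diffuse family.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be distinct and put $u=r_{\alpha_n}(1/n)\cdots r_{\alpha_1}(1/n)$. We show that $\|u-1\|^2\le\pi^2/(2n)$, so that Player~I succeeds by always playing $1/n$ for a large $n$.

The elements $p,v_{\alpha_1},\dots,v_{\alpha_n}$ form the first column of a system of $(n+1)\times(n+1)$ matrix units, and $u-1$ lies in the matrix algebra which they generate. So we may compute in $\mathbb C^{n+1}$, with basis $e_0,\dots,e_n$. There $u=u_n\cdots u_1$, where $u_i$ rotates the plane of $e_0$ and $e_i$ through the angle $\theta=\pi/(2n)$ and fixes the other basis vectors.

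For $i\ge1$, the vector $e_i$ is fixed by every $u_j$ with $j\ne i$, so $\langle ue_i,e_i\rangle=\cos\theta$. The vector $u_{i-1}\cdots u_1e_0$ is orthogonal to $e_i$, so $u_i$ multiplies its $e_0$-coordinate by $\cos\theta$. Hence $\langle ue_0,e_0\rangle=\cos^n\theta$. Bounding the operator norm by the Hilbert--Schmidt norm, we get
\[
\|u-1\|^2\le2(1-\cos^n\theta)+2n(1-\cos\theta)\le4n(1-\cos\theta)\le2n\theta^2=\frac{\pi^2}{2n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Commutators}
Suppose $U_0(A)$ acts on $K$, and $A$ has a fan at $p$ of cardinality greater than $c(K)$. Then for all unitaries $u,w$ of $pAp$, the element $uwu^*w^*+(1-p)$ belongs to $U_0(A)$ and acts trivially on $K$.
\end{lemma}

\begin{proof}
Let $(v_\alpha:\alpha\in\Gamma)$ be the fan, with rotations $r_\alpha$. For a unitary $u$ of $pAp$, the family $(v_\alpha u:\alpha\in\Gamma)$ is also a fan at $p$. Call its rotations $r^u_\alpha$. We have
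\[
r_\alpha(1)=v_\alpha-v_\alpha^*+(1-p-p_\alpha),\qquad r^u_\alpha(1)=v_\alpha u-u^*v_\alpha^*+(1-p-p_\alpha),
\]
and therefore
\[
d_\alpha(u):=r_\alpha(1)^{-1}r^u_\alpha(1)=u+v_\alpha u^*v_\alpha^*+(1-p-p_\alpha).
\]
Fix $f\in C(K)$. By Lemma~\ref{Rotations} and Theorem~\ref{SplicingThm}, $d_\alpha(u)\in\Stab(f)$ for all but at most $c(K)$ many $\alpha$, and likewise for $w$. Choose $\alpha\ne\beta$ with $d_\alpha(u),d_\beta(w)\in\Stab(f)$. Both elements are block diagonal with respect to $p$, $p_\alpha$, $p_\beta$ and $1-p-p_\alpha-p_\beta$. In each block other than the first, one of the two is the identity. So their commutator is $uwu^*w^*+(1-p)$. Thus this element lies in $\Stab(f)$ for every $f\in C(K)$, and so it acts trivially.
\end{proof}

\section{Limit Relations}\label{Relations}

The chain condition is not the only obstruction to being cubical. For instance, $\ell_\infty$ embeds in the homeomorphism group of the separable space $\beta\omega\times I$ by Theorem~\ref{Old}(D), but it will follow from the next theorem that $\ell_\infty$ is not cubical.

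To produce a copy of $\ell_1$ we need to splice flows running both forwards and backwards. We pass to a metrizable quotient of $K$ given by an elementary submodel, as in Bandlow \cite{Bandlow}. There we take limits of homeomorphisms in the space of closed relations, as in Uspenskij \cite{Usp01}. The main point is that the limit relations commute, much as types do in the stable Banach spaces of Krivine and Maurey \cite{KM}.

\begin{theorem}\label{EllOne}
Suppose $K$ is openly generated, and $X$ is a nonseparable Banach space which embeds in $\Homeo(K)$. Then $X$ has a linear subspace isomorphic to $\ell_1$.
\end{theorem}

\begin{proof}
Since the action is an embedding, there are a continuous $f:K\to\bbR^m$ and $\eta>0$ such that for all $y\in X$,
\begin{equation}\label{Moduli}
\|y\|\ge1\ \Rightarrow\ |y|_f>3,\qquad\qquad |y|_f\ge1\ \Rightarrow\ \|y\|\ge\eta.
\end{equation}
By Riesz's lemma, there is an uncountable set $S\subseteq X$ of vectors of norm at most $2$, any two of which are at distance at least $1$.

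Let $\chi$ be a large regular cardinal. Choose a countable $M\preceq H(\chi)$ containing $X$, $K$, the action, $f$, $S$, and a closed unbounded family as in Definition~\ref{DefOG}. Then $D=C(K)\cap M$ belongs to that family. Write $\pi=\pi_D$ and $L=\pi[K]$. So $L$ is compact and metrizable, and $\pi:K\to L$ is open. The open sets $O\subseteq L$ with $\pi^{-1}[O]\in M$ form a base of $L$; call them \emph{basic}. The function $f$ factors through $\pi$, and we also write $f$ for the induced function on $L$. For $y\in X\cap M$, composition with $y$ permutes $D$. Hence the group $X\cap M$ acts on $L$ by homeomorphisms, with $y\cdot\pi(k)=\pi(y\cdot k)$.

Fix $x\in S\setminus M$. For $t\in\bbQ$, define a closed relation on $L$ by
\[
R_t=\{(\pi(k),\pi((tx)\cdot k)):k\in K\}.
\]
For $O\subseteq L$, let
\[
R_t[O]=\{b:(a,b)\in R_t\text{ for some }a\in O\}=\pi\bigl[(tx)\cdot\pi^{-1}[O]\bigr].
\]
The following are immediate from the definition.
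\begin{itemize}
\item[(a)] $R_0$ is the diagonal, $R_{-t}$ is the inverse of $R_t$, and $R_{s+t}[O]\subseteq R_s[R_t[O]]$.
\item[(b)] If $O$ is open then so is $R_t[O]$, because $\pi$ is open.
\item[(c)] If $(a,b)\in R_t$ and $y\in X\cap M$, then $(y\cdot a,y\cdot b)\in R_t$, because $X$ is abelian.
\end{itemize}

Enumerate the sets $Y\in M$ with $x\in Y\subseteq S$ as $(Y_n:n<\omega)$. By elementarity, we can choose $y_n\in M\cap Y_0\cap\dots\cap Y_n$. The first claim says that the graphs of the maps $ty_n$ converge to $R_t$.

\begin{claim}\label{Converge}
Let $t\in\bbQ$.
\begin{enumerate}
\item[(1)] If $(a,b)\in R_t$, then there are $a_n\to a$ in $L$ with $(ty_n)\cdot a_n\to b$.
\item[(2)] For any points $a_n\in L$, every cluster point of the sequence $(a_n,(ty_n)\cdot a_n)$ belongs to $R_t$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $O,O'$ be basic. The set
\[
Y=\{y\in S:(ty)\cdot\pi^{-1}[O]\text{ meets }\pi^{-1}[O']\}
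\]
and its complement in $S$ both belong to $M$. So for all large $n$, we have $y_n\in Y$ if and only if $x\in Y$. In other words, for all large $n$, the graph of $ty_n$ on $L$ meets $O\times O'$ if and only if $R_t$ does. Both statements follow, since $L$ is metrizable and $R_t$ is closed.
\end{proof}

\begin{claim}\label{Commute}
$R_t[R_s[O]]=R_s[R_t[O]]$ for all $s,t\in\bbQ$ and $O\subseteq L$.
\end{claim}

\begin{proof}
Let $(a,b)\in R_s$ and $(b,e)\in R_t$. By symmetry, it is enough to find $b'$ with $(a,b')\in R_t$ and $(b',e)\in R_s$.

By Claim~\ref{Converge}(1), choose $a_n\to a$ such that $b_n=(sy_n)\cdot a_n$ tends to $b$. For every open $W\ni e$, the set $R_{-t}[W]$ is an open neighborhood of $b$, by (a) and (b). So the nonempty set $R_t[\{b_n\}]$ meets $W$ for all large $n$. Hence we can choose $e_n\to e$ with $(b_n,e_n)\in R_t$.

Put $b_n'=(-sy_n)\cdot e_n$, and let $b'$ be a cluster point of $(b_n':n<\omega)$. By (c), each $(a_n,b_n')\in R_t$, so $(a,b')\in R_t$. Also, $(b',e)$ is a cluster point of $(b_n',(sy_n)\cdot b_n')$, so $(b',e)\in R_s$ by Claim~\ref{Converge}(2).
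\end{proof}

Since $x$ and $y_n$ are distinct members of $S$, (\ref{Moduli}) gives points $k_n\in K$ with $\|f((x-y_n)\cdot k_n)-f(k_n)\|>3$. Let $(a,b,e)$ be a cluster point of the triples
\[
\bigl(\pi(k_n),\ \pi(x\cdot k_n),\ (-y_n)\cdot\pi(x\cdot k_n)\bigr).
\]
Then $(a,b)\in R_1$ and $\|f(a)-f(e)\|\ge3$, and $(b,e)\in R_{-1}$ by Claim~\ref{Converge}(2). Let
\[
W_0=\{l\in L:\|f(l)-f(a)\|<1\},\qquad W_1=\{l\in L:\|f(l)-f(e)\|<1\}.
\]
By (\ref{Moduli}),
\begin{equation}\label{Far}
\text{if }y\in X\cap M\text{ and }y\cdot W_0\text{ meets }W_1,\text{ then }\|y\|\ge\eta.
\end{equation}

For $p,q\in\bbQ$, let $Z(p,q)=R_p[R_{-q}[W_0]]$. These sets are open and $Z(0,0)=W_0$. By Claim~\ref{Commute}, $e\in Z(1,1)$. Write $s^+=\max(s,0)$ and $s^-=\max(-s,0)$. For every $s\in\bbQ$ we have
\begin{equation}\label{Step}
Z(p,q)\subseteq R_s\bigl[Z(p-s^+,q-s^-)\bigr].
\end{equation}
For $s\ge0$ this is by (a). For $s<0$, (a) and Claim~\ref{Commute} give
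\[
Z(p,q)\subseteq R_p\bigl[R_s[R_{-q-s}[W_0]]\bigr]=R_s[Z(p,q+s)].
\]

We now construct the vectors. Fix a positive integer $N$ with $2^{4-N}\le\eta/2$, and let
\[
E_{2i}=E_{2i+1}=[-1,1]\cap2^{-N-i}\bbZ.
\]
We choose $z_n\in S\cap M$ by recursion on $n$. For $\sigma\in\prod_{i<n}E_i$, write $z_\sigma=\sum_i\sigma_iz_i$ and $\sigma^\pm=\sum_i\sigma_i^\pm$. The requirement is that for every such $\sigma$,
\begin{equation}\label{Requirement}
z_\sigma\cdot Z(1-\sigma^+,1-\sigma^-)\text{ meets }W_1.
\end{equation}
For the empty sequence, this is witnessed by $e$.

Suppose $z_0,\dots,z_{n-1}$ have been chosen. Let $\sigma\in\prod_{i<n}E_i$ and $s\in E_n$, and put
\[
O=Z(1-\sigma^+,1-\sigma^-)\cap\bigl((-z_\sigma)\cdot W_1\bigr),\qquad O'=Z(1-\sigma^+-s^+,\,1-\sigma^--s^-).
\]
Both sets are open, and $O$ is nonempty by (\ref{Requirement}). By (\ref{Step}), $R_s$ meets $O'\times O$. By Claim~\ref{Converge}(1), $(sy_j)\cdot O'$ meets $O$ for all large $j$, and then $(z_\sigma+sy_j)\cdot O'$ meets $W_1$. There are only finitely many pairs $(\sigma,s)$, so a single $j$ works for all of them. Put $z_n=y_j$. This completes the recursion.

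By (\ref{Far}) and (\ref{Requirement}), $\|z_\sigma\|\ge\eta$ whenever $\sigma^+=\sigma^-=1$. Let $w_i=z_{2i}-z_{2i+1}$, so that $\|w_i\|\le4$. Suppose $\lambda_0,\dots,\lambda_{n-1}$ are reals with $\sum_i|\lambda_i|=1$. For $i<n$, round $\lambda_i$ towards zero to get $\lambda_i'\in E_{2i}$, and put
\[
\lambda_n'=1-\sum_{i<n}|\lambda_i'|=\sum_{i<n}|\lambda_i-\lambda_i'|\le2^{1-N}.
\]
Then $\lambda'_n\in E_{2n}$, and $\sigma=(\lambda_0',-\lambda_0',\dots,\lambda_n',-\lambda_n')$ has $\sigma^+=\sigma^-=1$. Hence
\[
\Bigl\|\sum_{i<n}\lambda_iw_i\Bigr\|\ge\|z_\sigma\|-8\lambda_n'\ge\eta-2^{4-N}\ge\eta/2.
\]
So $(w_i:i<\omega)$ is equivalent to the unit vector basis of $\ell_1$.
\end{proof}

\section{Conclusion}\label{Conclusion}

It remains to apply Theorem~\ref{SplicingThm} to the families from \S\ref{Families}, and then to specialize to cubes. We start with Banach spaces. Density refers to the norm topology.

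\begin{theorem}\label{WeaklyCompact}
Suppose the Banach space $X$ acts on $K$.
\begin{enumerate}
\item[(A)] If $X$ is weakly compactly generated and $f:K\to\bbR^m$ is continuous, then $\Stab(f)$ contains a closed linear subspace $Y$ such that $X/Y$ has density at most $c(K)$.
\item[(B)] If the action embeds $X$ in $\Homeo(K)$, then every weakly compact subset of $X$ has density at most $c(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(A): By Theorem~\ref{AmirLind}, $X$ is the closed span of a weakly null family $(x_\alpha:\alpha\in\Gamma)$, and we may assume that $\Gamma$ is infinite. For each integer $n\ge1$, apply Lemma~\ref{WeaklyNull} and Theorem~\ref{SplicingThm} to $(x_\alpha/n:\alpha\in\Gamma)$. We obtain $\Gamma_0\subseteq\Gamma$ of size at most $c(K)$ such that $x_\alpha/n\in\Stab(f)$ for all $n$ and all $\alpha\notin\Gamma_0$. Being a closed subgroup, $\Stab(f)$ contains the closed linear span $Y$ of $\{x_\alpha:\alpha\notin\Gamma_0\}$. The images of the remaining $x_\alpha$ span a dense subspace of $X/Y$.

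(B): Passing to the closed span of the given set, we may assume that $X$ is weakly compactly generated. Choose $f$ such that $|y|_f<1$ implies $\|y\|<1$. The subspace $Y$ from (A) lies in the unit ball, so $Y=\{0\}$.
\end{proof}

For $X=C(K)$ acting on $K\times I$, part (B) gives back Rosenthal's theorem that weakly compact subsets of $C(K)$ are separable when $K$ is c.c.c. The bound is sharp: if $K$ has $\kappa$ disjoint nonempty open sets, then $C(K)$ contains $c_0(\kappa)$, and so $c_0(\kappa)$ embeds in $\Homeo(K\times I)$.

\begin{theorem}\label{Unitary}
\leavevmode
\begin{enumerate}
\item[(A)] Let $\cH$ be a Hilbert space with $\dim\cH>c(K)$. Then every action of the unitary group $U(\cH)$ on $K$ is trivial. This holds for the norm topology, and hence also for the strong operator topology.
\item[(B)] Let $A$ be the Calkin algebra of $\ell_2$, and let $K$ be c.c.c. Then every action of $U_0(A)$ on $K$ is trivial.
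\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cH$ be infinite-dimensional. Call a closed subspace $E$ a \emph{half} if $\dim E=\dim E^\perp=\dim\cH$. Call a unitary \emph{small} if it is the identity on $E^\perp$ for some half $E$.

Every small unitary $g$ has the form $uwu^*w^*+(1-p)$, where $p$ is the projection onto a half $\cH_0$, and $u,w$ are unitaries of $\cH_0$. This is the usual shift trick. Choose a half $\cH_0=\bigoplus_{n\in\bbZ}E_n$, where each $E_n$ is a copy of $E$ and $E_0=E$. Let $w$ shift each $E_n$ to $E_{n+1}$. Let $u$ act as $g$ on $E_n$ for $n\ge0$, and as the identity on $E_n$ for $n<0$.

(A): For any half $\cH_0$, the space $\cH_0^\perp$ is an orthogonal sum of $\dim\cH$ copies of $\cH_0$. So $B(\cH)$ has a fan of cardinality $\dim\cH$ at the projection onto $\cH_0$. By Lemma~\ref{Commutators}, every small unitary acts trivially. Now let $g\in U(\cH)$ be arbitrary. Write $\cH$ as an orthogonal sum of nonzero separable subspaces which reduce $g$. As $\dim\cH$ is uncountable, there are $\dim\cH$ summands. Dividing them into two sets of that size writes $g$ as a product of two small unitaries.

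(B): Let $\cH=\ell_2$, and let $\cH_0$ be a half. Take an uncountable almost disjoint family of infinite subsets of an orthonormal basis of $\cH_0^\perp$. For each member of the family, take a partial isometry from $\cH_0$ onto its closed span. The images of these operators in $A$ form an uncountable fan. By Lemma~\ref{Commutators}, the image in $A$ of every small unitary acts trivially. The group $U_0(A)$ is generated by the elements $e^{ia}$ with $a$ self-adjoint. By the Weyl--von Neumann theorem, each of these lifts to a unitary which is diagonal in some orthonormal basis, and such a unitary is a product of two small ones.
\end{proof}

The bound in (A) is sharp for infinite-dimensional $\cH$. Indeed, $U(\cH)$ with the strong operator topology acts nontrivially on the unit ball of $\cH$ with the weak topology, and this compact space has weight $\dim\cH$.

\begin{theorem}\label{Main}
Not every topological group is cubical. In fact, for every cardinal $\tau$:
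\begin{enumerate}
\item[(A)] The additive group of $\ell_2(\omega_1)$ does not embed in $\Homeo(I^\tau)$.
\item[(B)] If $\cH$ is a nonseparable Hilbert space, and $U(\cH)$ has the norm topology or the strong operator topology, then every continuous homomorphism from $U(\cH)$ to $\Homeo(I^\tau)$ is trivial.
\end{enumerate}
Both statements remain true with any c.c.c.\ compact space in place of $I^\tau$.
\end{theorem}

\begin{proof}
Cubes are c.c.c.\ by Example~\ref{Cubes}, so we prove the last sentence. Part (B) is a case of Theorem~\ref{Unitary}(A). Part (A) is a case of Theorem~\ref{WeaklyCompact}(B), but it also follows directly from \S\ref{Splicing}. Given an embedding, choose $f$ such that $|y|_f<1$ implies $\|y\|<1$. By Example~\ref{Hilbert} and Theorem~\ref{SplicingThm}, some unit basis vector $e_\alpha$ has $|e_\alpha|_f=0$, a contradiction.
\end{proof}

It follows that Tychonoff's embedding theorem has no equivariant version for general groups; see \cite{Meg} for positive results and related questions. Take $\dim\cH=\aleph_1$. Then $U(\cH)$ with the strong operator topology and the weak unit ball of $\cH$ both have weight $\aleph_1$. By (B), the ball has no equivariant embedding into any cube, whatever action is put on the cube.

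\begin{corollary}\label{Lebesgue}
A Banach space which does not contain $\ell_1$ is cubical if and only if it is separable. Moreover, for any measure $\mu$:
\begin{enumerate}
\item[(A)] If $1<p<\infty$, then $L_p(\mu)$ is cubical if and only if it is separable.
\item[(B)] $L_1(\mu)$ is cubical if and only if it is an $\ell_1$-sum of separable spaces.
\item[(C)] $L_\infty(\mu)$ is cubical if and only if it is finite-dimensional.
\end{enumerate}
In particular, $\ell_p(\omega_1)$ is cubical for $p=1$ and for no other $p\in[1,\infty]$.
\end{corollary}

\begin{proof}
All of the ``if'' directions are in Theorem~\ref{Old}. The first assertion follows from Theorem~\ref{EllOne} and Example~\ref{Cubes}. Since reflexive spaces do not contain $\ell_1$, it includes (A).

(B): The space $L_1(\mu)$ is an $\ell_1$-sum of spaces $L_1(\mu_\gamma)$ with each $\mu_\gamma$ finite. Each summand is weakly compactly generated. If $L_1(\mu)$ is cubical, then each summand is separable by Theorem~\ref{WeaklyCompact}(B).

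(C): An infinite-dimensional $L_\infty(\mu)$ contains $\ell_\infty$. Let $X\subseteq\ell_\infty$ be the closed span of $c_0$, the constants, and the indicator functions of an uncountable almost disjoint family of infinite subsets of $\omega$. Then $X$ is nonseparable, and it is isometric to $C(\Psi)$ for a scattered compact space $\Psi$. By \cite{PS}, separable subspaces of such a $C(\Psi)$ have separable duals, so $X$ does not contain $\ell_1$. By the first assertion, $X$ is not cubical, and so neither is $L_\infty(\mu)$.
\end{proof}

In each case covered by Corollary~\ref{Lebesgue}, a Banach space is cubical exactly when it is linearly isomorphic to a subspace of some $C(I^\tau)$. We do not know whether this equivalence holds for all Banach spaces.

\end{document}
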